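\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\opt}{{\hbox{\sc opt}}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Polylogarithmic Online Algorithm for Generalized Reordering
Buffer Management in Every Finite Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that generalized reordering buffer management, that is, the
$k$-server problem with a reordering buffer of size $b$, admits an
$O(\log^3 n)$-competitive randomized algorithm in every $n$-point metric
space, for all $k$ and $b$. More precisely, the ratio is
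$O(\log^2 n\cdot\log(2k\min\{b,n\}))$. For general $k$ and $b$, a
polylogarithmic ratio was known only in the uniform metric (Englert,
R\"acke, and Stotz, FOCS 2019). As a function of $n$, our bound is within a
factor of $O(\log n)$ of the best possible. The algorithm follows the
two-stage scheme that Avigdor-Elgrabli and Rabani devised for one server in
the uniform metric. A deterministic stage places the servers fractionally
by multiplicative updates. Small blocks of items drive the updates through
a common clock, and large blocks through a separate charge. A randomized
stage rounds the placement online. It keeps the absences of servers from
disjoint regions negatively correlated, which lets us enforce the exact
buffer size at a constant factor loss.
\end{abstract}

\section{Introduction}

In generalized reordering buffer management (GRBM), items located at points
of a metric space arrive online and have to be served by $k$ servers. An
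item is served by moving a server to its location. Items may wait in a
buffer of size $b$, but once the buffer is full, one of them must be served
before the next item is revealed. The goal is to minimize the distance that
the servers travel. The problem was introduced by Chan et al.~\cite{CMSS12},
and its online version was first studied by Azar et al.~\cite{AEGK14}. It
contains two well-studied problems. For $b=1$ it is the $k$-server problem,
and for $k=1$ it is reordering buffer management (RBM)~\cite{RSW02}, which
models, among other things, the sequencing of jobs in a paint shop and the
scheduling of a disk arm.

This paper shows that GRBM has a polylogarithmic randomized competitive
ratio in every finite metric space. On $n$ points we obtain the ratio
$O(\log^2 n\cdot\log(2k\min\{b,n\}))$, which is $O(\log^3 n)$, since the
problem is trivial for $k\ge n$. The earlier guarantees for GRBM concern
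the uniform metric. There, Azar et al.~\cite{AEGK14} gave a randomized
$O(\sqrt b\log k)$ bound and a deterministic $O(\min\{k^2\log b,kb\})$
bound, and Englert, R\"acke, and Stotz~\cite{ERS19} improved the randomized
bound to $O(\log k\,(\log k+\log\log b))$. These results left general
metrics open. We know of no earlier polylogarithmic bound even on the line.
No bound in terms of $n$ can be $o(\log^2 n)$, whatever the buffer size.
Indeed, repeating every request $b$ times reduces the $k$-server problem to
GRBM, and the $k$-server problem has randomized ratio $\Omega(\log^2 k)$ on
some spaces with $k+1$ points~\cite{BCR23}.

Each of the two special cases is much better understood, and we do not
improve their bounds. For the $k$-server problem, the first polylogarithmic
ratio~\cite{BBMN11} was improved to $O(\log n\log^2 k)$ in~\cite{BCLLM18},
and a recent preprint obtains $O(\log^2 k)$~\cite{OAI26}. For RBM in general
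metrics, the ratio $O(\log n\log^2 b)$ of~\cite{ERW10} was improved to
$O(\log n\log b)$ in~\cite{ER17}, and there is a deterministic bound of
$O(\log\Delta+\min\{\log n,\log b\})$, where $\Delta$ is the aspect
ratio~\cite{KR17}. The $k$-server problem has also been studied with delay
costs~\cite{AGGP17} and with time windows~\cite{GKP21}. In those models the
input says how urgent each request is. In GRBM the items compete for the
buffer, and the urgency of one item depends on what was done with the others.

Our starting point is the optimal $O(\log\log b)$-competitive algorithm of
Avigdor-Elgrabli and Rabani~\cite{AR13} for RBM in the uniform metric, which
builds on~\cite{ACER12}. It computes a fractional solution deterministically
and rounds it online. Its key idea is a hybrid of two mechanisms. Small
blocks of items raise dual variables at a common rate, and these drive
multiplicative updates against an adversary whose buffer size is different.
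A block that grows too large for this treatment is removed as a whole, and
is paid for by a separate charge. We use this hybrid to decide where the
servers should stand. Our blocks sit at the nodes of a tree that
approximates the metric. They charge their nodes while a common clock runs,
a large block charges its node in one lump, and the charges attract
fractional servers. We write the analysis as a direct comparison with an
optimal solution, rather than as the construction of a dual solution.

The new difficulty is that the contents of the buffer depend on the random
positions of the servers. An item that arrives next to a server takes no
space, while the same item may stay for long if that server is elsewhere. A
clock that runs whenever the actual buffer is full would make the charges
depend on our random choices, and against such adaptive requests
randomization does not help even in paging. So the clock has to be governed
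by the expected occupancy. A bound on the expectation does not suffice,
however, because many regions might lack a server at the same time. We
therefore maintain a distribution over placements in which these events are
negatively correlated. The rule for large blocks limits the contribution of
each region. Together, they imply that the buffer overflows with probability
less than $1/b$, even conditioned on any one region having no server. An
overflow is then cheap to repair: we simply serve the newest item.

Several other tools are borrowed. The relaxation for placing the servers,
its entropic regularizer, the weighted depth argument for bounding movement,
and the map that removes half a server are due to Bubeck et
al.~\cite{BCLLM18}. We use discrete updates, as do Buchbinder et
al.~\cite{BGMN19}. We need finite charges at internal nodes instead of
requests at leaves, so we prove what we use. Letting waiting items pay for
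the edges of a tree one after another goes back to~\cite{EW05,ERW10}. Our
distribution is pivotal sampling~\cite{DT98,Sri01} along a binary tree. Its
negative dependence is studied in~\cite{DJR07}, and rounding nearby vectors
with shared randomness is studied in~\cite{CDKLNS17}.

Section~\ref{sec: prelim} reduces the problem to trees and states the main
theorem. Section~\ref{sec: frac} describes the deterministic stage, and
Section~\ref{sec: analysis} analyzes it. Section~\ref{sec: rounding}
describes and analyzes the rounding. We chose the constants for convenience,
and we do not address running time.

\section{Preliminaries}\label{sec: prelim}

An item is {\em pending} from its arrival until it is served. Between
arrivals, a solution may move servers and serve pending items as it pleases,
provided that at most $b-1$ items are pending when the next item arrives.
All items must be served in the end. (Postponing each service until the
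buffer is full or the input ends preserves the order of service and does not
increase the cost.) Let $\opt_b$ be the optimal offline cost. The adversary
is oblivious, and an algorithm is $\rho$-competitive if its expected cost is
at most $\rho\cdot\opt_b+\const$. Throughout, $\const$ denotes a quantity
that does not depend on the input sequence. We assume that $1\le k<n$, write
$t^+=\max\{t,0\}$, and take $\log$ to base $2$. The following lemma, proved
in the appendix, disposes of very large buffers.

\begin{lemma}\label{lm: packets}
Let $b>2n$. If some online algorithm with buffer size $n$ has expected cost
at most $\rho\cdot\opt_{5n}+\const$ on every input, then there is a
$\rho$-competitive algorithm for buffer size $b$.
\end{lemma}

A {\em hierarchically separated tree} (HST) is a rooted tree whose leaves,
the $n$ points, all have the same depth. We count levels upward, starting
from $0$ at the leaves, and put $w_v=2^j$ for a node $v$ of level $j$. The
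edge from $v$ to its parent $\pi(v)$ has length $w_v$. Thus, a leaf below
$v$ is at distance less than $w_v$ from $v$. We denote the root by $r$, and
the number of leaves in the subtree of $v$ by $N_v$.

\begin{theorem}[\cite{FRT04}]\label{thm: frt}
For every $n$-point metric, suitably scaled, there is a distribution over
finitely many HSTs such that none of them shrinks any distance, and every
distance grows in expectation by a factor of $O(\log n)$.
\end{theorem}

A {\em configuration} places the $k$ servers on leaves, not necessarily
distinct. A node is {\em occupied} if its subtree contains a server, and
{\em vacant} otherwise. The {\em path} of an item consists of its leaf and
the ancestors of that leaf, excluding the root.

\begin{observation}\label{obs: trip}
Given a configuration and a set of items, let $F$ be the set of vacant nodes
on their paths. We can serve the items and restore the configuration at a
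cost of at most $6\sum_{v\in F}w_v$.
\end{observation}

\begin{proof}
Items at occupied leaves cost nothing. For each $u\in F$ whose parent is
occupied, there is a server within distance $3w_u$ of $u$. It walks to $u$,
tours the nodes of $F$ below $u$ in depth-first order, and walks back.
\end{proof}

We relax configurations as in~\cite{BCLLM18}. There is a variable $x_{v,j}$
for every $v\ne r$ and $1\le j\le N_v$, indicating that the subtree of $v$
has fewer than $j$ servers. At the root we fix the constants
$x_{r,j}=\one[j>k]$. For an internal node $v$, let $C(v)$ be the set of the
$N_v$ index pairs $(u,j)$ in which $u$ is a child of $v$. Let $P$ be the
polyhedron defined by
\begin{equation}\label{eq: P}
\sum_{j=1}^{|S|}x_{v,j}\le\sum_{p\in S}x_p
\qquad\hbox{for all internal $v$ and all $S\subseteq C(v)$.}
\end{equation}
A configuration with $k_v$ servers in the subtree of each $v$ gives the
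point $x^*_{v,j}=\one[j>k_v]$. This point is in $P$, because at most $k_v$ of
the coordinates in $C(v)$ are $0$. Notice that $x^*_{v,1}=1$ exactly when
$v$ is vacant.

The remaining sections prove the two statements on which our main result
rests.

\begin{theorem}\label{thm: main}
For every $n$-point metric space, every $k<n$, and every $b$, GRBM has a
randomized online algorithm with competitive ratio
$O(\log^2 n\cdot\log(2k\min\{b,n\}))$. On an HST the ratio is
$O(\log n\cdot\log(2k\min\{b,n\}))$.
\end{theorem}

\begin{proof}
Consider an HST and $b\le 2n$. By Theorem~\ref{thm: frac}, the value $U$ of
the deterministic stage is $O(\log n\log 2kb)\cdot\opt_{5b}$. By
Lemma~\ref{lm: rounding}, the rounding stage respects the buffer size $b$
and has expected cost $O(U)+\const$. As $\opt_{5b}\le\opt_b$, this proves
the bound for HSTs when $b\le 2n$, and Lemma~\ref{lm: packets} extends it to
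larger $b$. In a general metric we draw a tree from Theorem~\ref{thm: frt}
and run the algorithm on it. The true cost is at most the cost in the tree,
and the expected optimum in the tree is $O(\log n)\cdot\opt_b$.
\end{proof}

\section{The Online Fractional Solution}\label{sec: frac}

From now on the metric is an HST and $b\le 2n$. In this section we give a
deterministic algorithm that maintains a point $x\in P$, a fractional
placement $\mu$ of the servers, and a set of tokens that stand for items. It
accumulates a value $U$, defined below. Section~\ref{sec: analysis} proves
the following bound.

\begin{theorem}\label{thm: frac}
$U\le O(\log n\cdot\log 2kb)\cdot\opt_{5b}$.
\end{theorem}

We use the parameters
$$
\delta=\frac1{2k+1},\qquad \eta=\frac1{\log n},\qquad
B=\left\lceil\log\frac b\delta\right\rceil,\qquad
s=\left\lceil\frac{b}{12B\log 2b}\right\rceil,\qquad \kappa=3B(s-1).
$$
Notice that $B=O(\log 2kb)$ and $\kappa\le b/(4\log 2b)\le b/4$.

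Initially, $x$ is the point given by the initial configuration. For any
point $x$ write $\tilde x_p=x_p+\delta$, and put
$D(x\|x')=\sum_{v\ne r}D_v(x\|x')$, where
$$
D_v(x\|x')=w_v\sum_{j=1}^{N_v}\left(\tilde x_{v,j}
\ln\frac{\tilde x_{v,j}}{\tilde x'_{v,j}}-x_{v,j}+x'_{v,j}\right)\ge 0.
$$
From time to time the algorithm issues a {\em charge}, which is a
nonnegative vector $c$ indexed by the non-root nodes. Each charge causes an
{\em update}. The current point $x'$ is replaced by the point $x\in P$ that
minimizes
$$
D(x\|x')+\eta\sum_{v\ne r}c_v\,(x_{v,1}-\delta)^+.
$$
The constraints~\eqref{eq: P} with $|S|=1$ imply that $x\ge0$ on $P$. The
objective is strictly convex and coercive, so the minimizer is unique and
depends continuously on $c$. Since the constraints are linear, the
Karush--Kuhn--Tucker conditions hold. They read as follows.

\begin{fact}\label{fact: kkt}
There are numbers $\bar c_v\in[0,c_v]$, with $\bar c_v=c_v$ if
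$x_{v,1}>\delta$ and $\bar c_v=0$ if $x_{v,1}<\delta$, and multipliers
$\lambda_{v,S}\ge0$, nonzero only for constraints that are tight at $x$,
such that
\begin{equation}\label{eq: kkt}
w_v\ln\frac{\tilde x_{v,j}}{\tilde x'_{v,j}}+\eta\,\bar c_v\one[j=1]
=\alpha_{v,j}-\beta_{v,j}.
\end{equation}
Here $\alpha_{v,j}=\sum_{S\ni(v,j)}\lambda_{\pi(v),S}$ and
$\beta_{v,j}=\sum_{|S|\ge j}\lambda_{v,S}$, and $\beta_{v,j}=0$ at a leaf.
\end{fact}

Put $g=\sum_v\bar c_vx_{v,1}$. The {\em value} of the update is
$g+D(x\|x')/\eta$, and $U$ is the total value of all updates. Let
$q_v=3(x_{v,1}-\delta)^+$. This will bound the probability that $v$ is
vacant. With $q$ evaluated after the update, we have
\begin{equation}\label{eq: g}
\sum_v c_vq_v\le 3g,\qquad\hbox{and}\qquad
\delta c_u\le g\ \hbox{ whenever } q_u>0.
\end{equation}

We now derive the placement $\mu$ from $x$. For $t\ge0$, let
$\varphi(t)=\lfloor t\rfloor+(2(t-\lfloor t\rfloor)-1)^+$, and put
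$$
y_v=\sum_{j=1}^{N_v}(1-x_{v,j}),\qquad
z_v=\varphi\left(\frac{y_v}{1-\delta}\right).
$$
For each internal node, fix a child with the most leaves and call it
{\em heavy}. Its other children are {\em light}. Let $\ell(v)$ be the leaf
reached from $v$ by following heavy children. Every node $v$ puts mass
$z_v-\sum_{u:\,\pi(u)=v}z_u$ on $\ell(v)$. This defines $\mu$, and we write
$\mu(v)$ for the total mass on the leaves in the subtree of $v$.

It remains to say which charges are issued. Every non-root node $v$ has a
{\em block} of $m_v$ tokens, initially empty, and a {\em counter}, initially
$0$. The {\em load} is $\sum_v m_vq_v$. We group the levels into
{\em bands}, where band $j$ consists of the levels $jB,\dots,(j+1)B-1$.

Each arrival starts a {\em step}. We first issue the {\em arrival charge},
which is $c_v=w_v/b$ on the path of the new item and $0$ elsewhere. It does
not affect the counters. After the update, let $u$ be the highest node on
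this path with $q_u>0$. If there is none, the item gets no token. Otherwise,
let $j$ be the band of $u$, which we also call the band of the item. The
{\em window} of the item consists of the nodes of its path in bands $j-1$,
$j$, and $j+1$. Its {\em guard} is the parent of the highest node in the
window. We add a token for the item to the block at the lowest node in the
window. The token will climb through the window, so it visits at most $3B$
nodes.

We then repeatedly execute the first of the following cases that applies.
The step ends when none does.

{\em Case 1:}\/ The block at some node $v$ is not empty, and either the
counter of $v$ is at least $w_v$ or $\mu(v)\ge1$. We {\em flush} $v$. That
is, we reset its counter, discard its tokens whose guard is $\pi(v)$, and
move its other tokens to the block at $\pi(v)$.

{\em Case 2:}\/ The load exceeds $b/8$. We advance a {\em clock} by an
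amount $\tau$, issue the {\em clock charge} $c_v=\tau m_v$, and add $c_v$ to
the counter of each $v$. We let $\tau$ be the reciprocal of the total number
of tokens, unless the load after the update would be below $b/8$. In that
event we take a smaller $\tau>0$, which exists by continuity, that leaves a
load of exactly $b/8$.

{\em Case 3:}\/ Some block has at least $s$ tokens. We take such a node $v$
of lowest level, issue the {\em block charge} $c_v=w_v$ (and $0$ elsewhere),
and add $w_v$ to the counter of $v$. Thus, $v$ is flushed before the next
charge.

\section{Analyzing the Fractional Algorithm}\label{sec: analysis}

We begin by checking that $\mu$ is a placement of $k$ servers.

\begin{claim}\label{cl: mu}
At all times $0\le x\le1$, the measure $\mu$ is nonnegative with total mass
$k$, and $(1-\mu(v))^+\le q_v$ for every $v\ne r$.
\end{claim}

\begin{proof}
We prove that $x\le1$ by induction on the updates, and within an update from
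the root down. If a coordinate $p=(v,j)$ increases, then $\alpha_p>0$
by~\eqref{eq: kkt}, so $p$ belongs to a tight set $S\subseteq C(\pi(v))$.
Subtracting the constraint for $S\setminus\{p\}$ gives
$x_p\le x_{\pi(v),|S|}\le1$.

The function $\varphi$ is nondecreasing and $2$-Lipschitz. It also satisfies
$\varphi(t)+\varphi(t')\le\varphi(t+t')$. It suffices to check this for
$t,t'\in[0,1)$. If one of them is at most $\frac12$, we use monotonicity.
Otherwise, the left-hand side is $2(t+t')-2\le\varphi(t+t')$. The constraint
for $S=C(v)$ says that the $y$-values of the children of $v$ sum to at most
$y_v$, so the same holds for $z$. Hence $\mu\ge0$ and $\mu(v)\ge z_v$. The
total mass is $z_r=\varphi(k+\frac12)=k$. Finally, $y_v\ge1-x_{v,1}$ and
$\delta\le\frac13$, so
$1-z_v\le2\left(1-\frac{y_v}{1-\delta}\right)^+\le q_v$.
\end{proof}

A {\em round} of a node lasts from the moment its block becomes nonempty
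until the next flush of the node (or the end of the input). The {\em length}
of an interval of the execution is the amount by which the clock advances
during it. Let $Z$ be the final reading of the clock, and let $Q=3Bns$.

\begin{claim}\label{cl: basic}
Every step terminates. No block ever has more than $Q$ tokens. The clock
charges to $v$ during one of its rounds sum to less than $2w_v$, and the
round has length less than $2w_v$. Finally, $bZ\le24U$.
\end{claim}

\begin{proof}
Tokens only climb, so a step has finitely many flushes. Case~3 is followed
by a flush. A full advance of the clock adds to the counter of every
nonempty block at least the reciprocal of the number of tokens, and a
shortened advance is not immediately followed by another advance. So there
are finitely many charges between flushes.

When a step begins, every block has fewer than $s$ tokens. The old tokens
that can be at $v$ during the step come from at most $3Bn$ nodes, and there
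is at most one new token. This gives the bound $Q$.

A clock charge is issued only when all counters are below their thresholds,
and it adds at most $1\le w_v$ to the counter of $v$. During a round
$m_v\ge1$, so its length is at most the sum of its clock charges.

After an advance by $\tau$ the load is at least $b/8$, so
$\tau b/8\le\sum_vc_vq_v\le3g$ by~\eqref{eq: g}. We sum this over all
advances.
\end{proof}

\subsection{Charges to the optimal solution}

Fix an optimal solution with buffer size $5b$, and write $\opt=\opt_{5b}$.
In this subsection, ``vacant'' and ``pending'' refer to this solution. We
interleave the two executions as follows. When an item arrives, we first
perform our step, and then the optimal solution makes its moves. So at most
$5b$ items are pending during a step.

A {\em crossing} of $v$ is a traversal of the edge above $v$ by an optimal
server. Summing $w_v$ over all crossings gives $\opt$. Let $\Pi$ be the
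total amount charged to nodes while they are vacant. We bound separately the
contribution of each kind of charge.

\begin{claim}\label{cl: lump}
The arrival charges and the block charges contribute
$O(B\log 2b)\cdot\opt$ to $\Pi$.
\end{claim}

\begin{proof}
Consider a maximal interval $I$ during which $v$ is vacant, and suppose that
$v$ is charged in $I$. Either $I$ begins with a crossing out of $v$, or it
begins with the execution. In the latter case some item arrives in the
subtree of $v$ during $I$, so $I$ ends with a crossing into $v$. Therefore,
it suffices to bound the charges to $v$ during $I$ by
$O(B\log 2b)\cdot w_v$.

The items that arrive in the subtree of $v$ during $I$ remain pending until
$I$ ends. There are at most $5b$ of them, so the arrival charges sum to at
most $5w_v$.

Now consider the moment just before the first block charge to $v$ in $I$.
Cases~1 and~2 do not apply, so $\mu(v)<1$ and the load is at most $b/8$. By
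the choice of $v$, each block strictly below $v$ has at most $s-1$ tokens.
We count the tokens strictly below $v$ that may still reach $v$. They all
lie within $3B$ levels of $v$. The nodes $u$ with $\mu(u)\le\frac12$ have
$q_u\ge\frac12$, so together they hold at most $b/4$ tokens. Because
$\mu(v)<1$, each level has at most one node $u$ below $v$ with
$\mu(u)>\frac12$. These nodes add at most $\kappa\le b/4$ to the count. At
most $5b$ further tokens are created in the subtree during $I$. Each later
block charge to $v$ in $I$ sends at least $s$ of these tokens past $v$.
Hence, there are at most $1+6b/s=O(B\log2b)$ block charges to $v$ in $I$.
\end{proof}

\begin{claim}\label{cl: clock}
For every $A\ge1$, the clock charges contribute to $\Pi$ at most
$$
\frac{5bZ}{A}+O(AB\log n)\cdot\opt.
$$
\end{claim}

\begin{proof}
A {\em stretch} is a maximal interval during which a given token exists and
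sits at vacant nodes. Every token charges its node at unit rate, so the
contribution in question is the total length of all stretches.

Call a stretch of length $L$ {\em idle} if it begins with the creation of
its token, and its item stays pending for at least $AL$ units of clock time.
Each item has at most one such stretch, and the pending times of all items
sum to at most $5bZ$. So the idle stretches have total length at most
$5bZ/A$.

Consider any other stretch, of length $L>0$, and a node $v$ that the token
visits during it. We argue that $v$ is crossed at most $AL$ units of clock
time after the stretch begins. Since $v$ is vacant during the visit, it
suffices to find a suitable moment at which $v$ is occupied. If the stretch
begins with the creation of the token, we take the moment when the optimal
solution serves the item. Otherwise, the stretch begins with a move of an
optimal server, because a token cannot climb from an occupied node to a
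vacant one. Just before this move, the node of the token and all its
ancestors are occupied, and $v$ is among them.

The stretch consists of at most $3B$ visits, one per node. Hence, the visits
of length at least $L/(6B)$ make up at least half of it. Each such visit
lies in a round of some length $L'\ge L/(6B)$, and this round is within
clock distance $AL\le6ABL'$ of a crossing of its node. Say that a round of
length $L'$ is {\em close} to a crossing of its node if their clock distance
is at most $6ABL'$. We have shown that the total length of the stretches
that are not idle is at most twice the sum of the clock charges in close
rounds.

Fix a crossing of $v$, and recall that the rounds of $v$ do not overlap. The
close rounds with length in $[t,2t)$ lie within clock distance $2t(6AB+1)$
of the crossing, so there are $O(AB)$ of them. By Claim~\ref{cl: basic},
each is charged less than $2w_v$, and $O(\log Q)$ values of $t$ cover all
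lengths from $w_v/Q$ upward. The close rounds shorter than $w_v/Q$ lie
within clock distance $(6AB+1)w_v/Q$ of the crossing. As $m_v\le Q$, they
are charged $O(AB)\cdot w_v$ altogether. So the crossing accounts for
$O(AB\log Q)\cdot w_v$. Finally, $\log Q=O(\log n)$, because $k<n$ and
$b\le2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: frac}]
Let $x^*\in P$ be the point given by the current optimal configuration. We
use the potential $D(x^*\|x)$, which is nonnegative and initially $0$.
Consider an update from $x'$ to $x$. The constraints with a positive
multiplier are tight at $x$ and hold at $x^*$, so
$\sum_p(\alpha_p-\beta_p)(x^*_p-x_p)\ge0$. Using~\eqref{eq: kkt}, we get
\begin{align*}
D(x^*\|x')-D(x^*\|x)-D(x\|x')
&=\sum_{v,j}w_v(x^*_{v,j}-x_{v,j})\ln\frac{\tilde x_{v,j}}{\tilde x'_{v,j}}\\
&\ge\eta\sum_v\bar c_v(x_{v,1}-x^*_{v,1})
\ \ge\ \eta g-\eta\sum_{v\ \mathrm{vacant}}c_v.
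\end{align*}
Thus, the value of the update is at most its contribution to $\Pi$, plus
$1/\eta$ times the drop in the potential.

A crossing of $v$ changes at most one coordinate $x^*_{v,j}$, by $1$. The
derivative of the potential in this coordinate is
$w_v\ln(\tilde x^*_{v,j}/\tilde x_{v,j})$. By Claim~\ref{cl: mu}, its
absolute value is at most $w_v\ln\frac{1+\delta}{\delta}=w_v\ln(2k+2)$.
Therefore,
$$
U\le\Pi+\log n\cdot\ln(2k+2)\cdot\opt.
$$
We apply Claims~\ref{cl: lump} and~\ref{cl: clock} with $A=240$. As
$bZ\le24U$, they give $\Pi\le\frac12U+O(B\log n)\cdot\opt$, and the theorem
follows.
\end{proof}

\subsection{Bounding the fractional movement}

The rounding will pay a factor of $a_v=\log(N_{\pi(v)}/N_v)$ for changes at
a light node $v$. These factors sum to at most $\log n$ along a path, and
our choice of $\eta$ absorbs them.

\begin{lemma}\label{lm: movement}
Let $\Delta y_v$ denote the change in $y_v$ in an update. Then
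$$
\sum_{\mathrm{updates}}\ \sum_{v\ne r}a_vw_v|\Delta y_v|\le4U+\const.
$$
\end{lemma}

\begin{proof}
Fix an update, and put $f_v=\sum_j\tilde x_{v,j}\alpha_{v,j}\ge0$ for
$v\ne r$. From $t-t'\le t\ln(t/t')$ and~\eqref{eq: kkt} we get
$w_v(-\Delta y_v)^+\le f_v$. Both sides of a constraint~\eqref{eq: P} have
$|S|$ terms, so a constraint that is tight for $x$ is also tight for
$\tilde x$. Hence,
$$
\sum_{u:\,\pi(u)=v}f_u=\sum_S\lambda_{v,S}\sum_{p\in S}\tilde x_p
=\sum_S\lambda_{v,S}\sum_{j\le|S|}\tilde x_{v,j}
=\sum_j\tilde x_{v,j}\beta_{v,j}.
$$
Multiplying~\eqref{eq: kkt} by $\tilde x_{v,j}$ and summing over $j$ now
gives
$$
f_v-\sum_{u:\,\pi(u)=v}f_u
=D_v(x\|x')+\eta\,\bar c_v\tilde x_{v,1}-w_v\Delta y_v.
$$
Let $d_v=\log(n/N_v)\in[0,\log n]$, so that $a_v=d_v-d_{\pi(v)}$ and
$d_r=0$. We multiply the last equation by $d_v$ and sum over $v\ne r$. The
left-hand side becomes $\sum_va_vf_v$. If $\bar c_v>0$, then
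$x_{v,1}\ge\delta$, and so $\tilde x_{v,1}\le2x_{v,1}$. Therefore,
$$
\sum_va_vw_v(-\Delta y_v)^+\le\sum_va_vf_v
\le\frac{D(x\|x')}{\eta}+2g-\sum_vd_vw_v\Delta y_v.
$$
Over all updates the last sum telescopes, and $0\le y_v\le n$, so the total
is at most $2U+\const$. The lemma follows because
$|\Delta y_v|=2(-\Delta y_v)^+ +\Delta y_v$, where the second term again
telescopes.
\end{proof}

\section{Online Rounding}\label{sec: rounding}

We now turn the fractional solution into a schedule. The second stage runs
alongside the first and never influences it. It maintains a random
configuration whose distribution depends only on the current $\mu$. Items
are served by the round trips of Observation~\ref{obs: trip}, which leave
this configuration unchanged. In this section, ``vacant'' and ``pending''
refer to the online algorithm.

\subsection{The rounding algorithm}

We first refine the HST into a binary hierarchy of sets of leaves, which we
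call {\em clusters}. Consider a node $v$ with at least two children. Its
first split separates the leaves of its heavy child from its other leaves.
We split the latter along a binary prefix code, so that each light child $u$
is reached after at most $\lceil\log(N_v/N_u)\rceil$ further splits. Such a
code exists by Kraft's inequality. For a cluster $\xi$ that is split at $v$
we put $w_\xi=w_v$, so $\xi$ has diameter at most $2w_\xi$. Notice that the
leaves in the subtree of any node form a cluster.

Given $\mu$, we draw the number $K(\xi)$ of servers in each cluster from the
top down, starting with $k$ at the top. Fix integers $l_\xi$ such that
$l_\xi\le\mu(\xi)\le l_\xi+1$, and such that
$l_\xi-l_{\xi_1}-l_{\xi_2}\in\{0,1\}$ whenever $\xi$ splits into
$\xi_1,\xi_2$. For instance, $l_\xi=\lfloor\mu(\xi)\rfloor$ will do. A
cluster is either {\em low}, with $K(\xi)=l_\xi$, or {\em high}, with
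$K(\xi)=l_\xi+1$. Put $\theta_i=\mu(\xi_i)-l_{\xi_i}$. Each split uses its
own uniform random number in $[0,1]$, which it compares with one of the
following probabilities (read $0/0$ as $0$).
\begin{itemize}
\item Suppose that $l_\xi=l_{\xi_1}+l_{\xi_2}$. If $\xi$ is low, both parts
are low. If $\xi$ is high, exactly one part is high, and it is $\xi_1$ with
probability $\theta_1/(\theta_1+\theta_2)$.
\item Suppose that $l_\xi=l_{\xi_1}+l_{\xi_2}+1$. If $\xi$ is high, both
parts are high. If $\xi$ is low, exactly one part is low, and it is $\xi_1$
with probability $(1-\theta_1)/(2-\theta_1-\theta_2)$.
\end{itemize}
By induction, $\E[K(\xi)]=\mu(\xi)$, so $K(\xi)$ is $\mu(\xi)$ rounded up or
down. This property of $\xi$, $\xi_1$, and $\xi_2$ determines the joint law
of $K(\xi_1)$ and $K(\xi_2)$. Therefore, the resulting distribution
${\cal R}(\mu)$ over configurations does not depend on the choice of the
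integers $l_\xi$. By Claim~\ref{cl: mu},
\begin{equation}\label{eq: vacant}
\Pr[v\hbox{ is vacant}]=(1-\mu(v))^+\le q_v.
\end{equation}

We start by moving the servers to a configuration drawn from
${\cal R}(\mu)$, at cost $\const$. When an update changes $\mu'$ to $\mu$,
we take a coupling of ${\cal R}(\mu')$ and ${\cal R}(\mu)$ of least expected
movement cost. We draw the new configuration from this coupling, conditioned
on the current one, and move the servers there. We call this a
{\em relocation}. The first stage is deterministic, so at all times the
configuration has distribution ${\cal R}(\mu)$.

Items are served by three rules. The newest item becomes subject to them
once the first stage has given it a token or decided not to.

{\em Rule 1:}\/ Just before a relocation, we serve all pending items whose
guard will be vacant after it.

{\em Rule 2:}\/ A pending item is {\em ready} if it has no token or if its
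token is at an occupied node. After each relocation, each flush, and each
decision on a new token, we serve all ready items together.

{\em Rule 3:}\/ If $b$ items are pending at the end of a step, we say that
the buffer {\em overflows}, and we serve the newest item.

When the input ends, we serve the remaining items at cost $\const$.

\subsection{Performance guarantees}

Rules~1 and~2 are paid for by the relocations and by the charges to vacant
nodes, for every outcome of the random choices. Only Rule~3 needs negative
correlation. The proof of the following lemma uses two claims, which we
prove after it.

\begin{lemma}\label{lm: rounding}
The rounding algorithm respects the buffer size $b$, and its expected cost
is $O(U)+\const$.
\end{lemma}

\begin{proof}
Suppose that at most $b-1$ items are pending before an arrival. If the
buffer overflows in this step, then the newest item is still pending, and
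Rule~3 restores the bound. This proves feasibility.

Let $H$ be the total cost of the relocations. By Claim~\ref{cl: relocation}
below, $\E[H]=O(U)+\const$. A relocation {\em vacates} $v$ if $v$ is
occupied before it and vacant after it. The sum of $w_v$ over all such
events is at most $H$. Let $V$ be the sum of $c_v$ over all charges $c$ and
all nodes $v$ that are vacant after the corresponding relocation.
By~\eqref{eq: vacant} and~\eqref{eq: g}, $\E[V]\le3U$. By
Observation~\ref{obs: trip}, it remains to bound the total weight of the
vacant nodes used by each rule.

When an item gets its token, all nodes above the node $u$ that determines
its band are occupied, by~\eqref{eq: vacant}. Its guard is one of them. By
Rule~1, the guard stays occupied as long as the item is pending.

{\em Part 1 (Rule 1):}\/ Consider the items served because a guard $\gamma$
is about to be vacated. The root is never vacated, so these items have a
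common band $j$, and $\gamma$ has level $(j+2)B$. The vacant nodes on their
paths lie in bands up to $j+1$. The nodes of one path in bands up to $j$
weigh less than $2^{(j+1)B}\le w_\gamma/b$. There are at most $b$ items, so
such nodes weigh at most $w_\gamma$ altogether, and we assign them to the
vacating of $\gamma$.

A vacant node $v$ in band $j+1$ was occupied when the item got its token. We
assign it to the latest vacating of $v$. The node $v$ determines $\gamma$,
and we now serve all pending items with this guard. So a later assignment of
this kind for $v$ is due to an item that gets its token later, at a time
when $v$ is occupied again. It therefore goes to a different vacating of
$v$. The total weight for Rule~1 is at most $2H$.

{\em Part 2 (Rule 2):}\/ An item that never got a token is at an occupied
leaf and costs nothing. For any other ready item, either its token is at an
occupied node, or it has been discarded at the guard, which is occupied. So
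every vacant node on its path is either below its window, or is a node from
which its token was flushed.

Let $u$ be the node that determined the band $j$ of the item. The nodes of
its path below the window, if any, weigh less than
$2^{(j-1)B}\le\delta w_u/b$. By~\eqref{eq: g}, this is at most the value of
the update caused by the item's arrival charge. These nodes thus contribute
at most $U$ in total.

We assign each remaining node $v$ to a flush of $v$ that moved the token of
one of the items being served. This item was pending at the flush, so $v$
was vacant at that time. The tokens moved by one flush have at most three
different guards. Those with the same guard stay together from then on, so
their pending items become ready simultaneously. Hence, each flush is
assigned at most three times.

Consider a flush of a vacant node $v$. Then $\mu(v)<1$, so the charges to
$v$ in the round that ends with this flush sum to at least $w_v$. If $v$ was
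vacant after each of them, they contribute at least $w_v$ to $V$. Otherwise,
$v$ was vacated during the round. The total weight for Rule~2 is therefore
at most $U+3(V+H)$.

{\em Part 3 (Rule 3):}\/ Fix a step, and let $F$ be the set of nodes on the
path of the new item that are vacant at its end. By Claim~\ref{cl: overflow}
below, the expected weight used by Rule~3 in this step is at most
$\E[\sum_{v\in F}w_v/b]$. If a node $v\in F$ was vacant after the arrival
charge, then this charge contributes $w_v/b$ to $V$. Otherwise, $v$ was
vacated during the step. So the expected total weight for Rule~3 is at most
$\E[V+H]$.
\end{proof}

\begin{claim}\label{cl: relocation}
$\E[H]=O(U)+\const$.
\end{claim}

\begin{proof}
For a signed measure $\nu$ on the leaves, put
$\|\nu\|=\sum_\xi2w_\xi(|\nu(\xi_1)|+|\nu(\xi_2)|)$, where the sum is over
all splits. We first exhibit a coupling of ${\cal R}(\mu')$ and
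${\cal R}(\mu)$ with expected cost at most $\|\mu-\mu'\|$. Cut the line
segment from $\mu'$ to $\mu$ into finitely many pieces, in the interior of
which the integer parts of the masses of all clusters are constant.
Couplings can be composed, and the bound is additive along the segment, so
it suffices to treat one piece. There we can use the same integers $l_\xi$
for both measures. We draw both configurations with the same random numbers.

We match surplus servers to missing servers from the bottom of the hierarchy
up. At the split of $\xi$ at most one pair is matched, at cost at most
$2w_\xi$, and only if one part gains a server while the other loses one.
Suppose that $l_\xi=l_{\xi_1}+l_{\xi_2}$. This event requires $\xi$ to be
high in both draws, and the random number of $\xi$ to select different
parts. It is impossible if $\theta_1+\theta_2$ or $\theta'_1+\theta'_2$ is
$0$. Otherwise, its probability is at most
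$$
(\theta_1+\theta_2)\left|\frac{\theta_1}{\theta_1+\theta_2}
-\frac{\theta'_1}{\theta'_1+\theta'_2}\right|
=\frac{|(\theta_1-\theta'_1)\theta'_2-(\theta_2-\theta'_2)\theta'_1|}
{\theta'_1+\theta'_2}
\le|\theta_1-\theta'_1|+|\theta_2-\theta'_2|.
$$
The other case is symmetric, with $1-\theta_i$ in place of $\theta_i$. This
gives the coupling.

Since $\ell(v)=\ell(\pi(v))$ for heavy $v$, the definition of $\mu$ gives
$$
\mu-\mu'=\sum_{v\ \mathrm{light}}\Delta z_v\cdot\nu_v,\qquad
\hbox{where }\ \nu_v=\one_{\ell(v)}-\one_{\ell(\pi(v))}.
$$
The splits that contribute to $\|\nu_v\|$ are at most $1+\lceil a_v\rceil$
splits at $\pi(v)$, and the first split at each lower node on the way to
$\ell(v)$ or to $\ell(\pi(v))$. The weights of the lower nodes decrease
geometrically, and $a_v\ge1$ for light $v$. Hence, $\|\nu_v\|=O(a_vw_v)$.
Also, $|\Delta z_v|\le\frac2{1-\delta}|\Delta y_v|\le3|\Delta y_v|$. The
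claim now follows from Lemma~\ref{lm: movement}.
\end{proof}

\begin{claim}\label{cl: overflow}
At the end of any step, for every node $v$,
$$
\Pr[\hbox{the buffer overflows and $v$ is vacant}]\le
\frac1{2b}\cdot\Pr[\hbox{$v$ is vacant}].
$$
\end{claim}

\begin{proof}
We first establish the negative correlation. Take pairwise disjoint
clusters, and for each of them a nonnegative function $F_j$ of the numbers
of servers on its leaves that is nonincreasing in each of these numbers. We
show that
\begin{equation}\label{eq: negative}
\E\Big[\prod_jF_j\Big]\le\prod_j\E[F_j].
\end{equation}
For a cluster $\xi$, let $F_\xi$ be the product of the functions whose
clusters are contained in $\xi$. By induction, it suffices to prove that
$\E[F_\xi]\le\E[F_{\xi_1}]\cdot\E[F_{\xi_2}]$ at each split of a cluster
$\xi$ that is not contained in any of the given clusters. Conditioned on
$K(\xi_1)$ and $K(\xi_2)$, the two parts are drawn independently. So
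$\E[F_\xi]=\E[G_1G_2]$, where $G_i=\E[F_{\xi_i}\mid K(\xi_i)]$. If we fix
the random numbers, then turning a cluster from low to high adds a server to
one of its leaves and changes nothing else in it. Thus, $G_i$ is a
nonincreasing function of the two-valued variable $K(\xi_i)$. Either the
parts are never both high, or they are never both low, so $K(\xi_1)$ and
$K(\xi_2)$ have nonpositive covariance. The same is then true of $G_1$ and
$G_2$, which proves~\eqref{eq: negative}.

At the end of the step the load is at most $b/8$, and every block has at
most $s-1$ tokens. By Rule~2, every pending item has its token at a vacant
node. If $s=1$ there are no tokens and there is no overflow, so assume that
$\kappa>0$. We may also assume that $\mu(v)<1$, as otherwise $v$ is never
vacant.

The nodes $u$ with $\mu(u)\le\frac12$ hold at most $b/4$ tokens, and those
with $\mu(u)\ge1$ are occupied. Consider the nodes with
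$\frac12<\mu(u)<1$, and let $t_1,t_2,\dots$ be those among them that have no
proper ancestor of this kind. Their subtrees are disjoint. Because
$\mu(t_j)<1$, the nodes of this kind in the subtree of $t_j$ form a single
downward path $P_j$. Let $X_j$ be the minimum of $\kappa$ and the number of
tokens at vacant nodes of $P_j$. The positions of the tokens are
deterministic, so $X_j$ is a nonincreasing function of the configuration in
the subtree of $t_j$. By~\eqref{eq: vacant}, $\sum_j\E[X_j]\le b/8$.

At most $X_j$ pending items have their token on $P_j$. Indeed, the guard of
such an item is occupied, so it lies above all the vacant nodes of $P_j$.
The token is at most $3B$ levels below the guard, so it is at one of the
$3B$ highest vacant nodes of $P_j$. These hold at most $\kappa$ tokens.

As $\mu(v)<1$, the subtree of $v$ meets the subtree of at most one $t_j$.
Let $X$ be the sum of $X_j$ over all other $j$. An overflow implies that
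$X\ge b-b/4-\kappa\ge b/2$. We apply~\eqref{eq: negative} to the indicator
of the vacancy of $v$ and to the functions $2^{X_j/\kappa}$ for these $j$.
Using $2^t\le1+t$ for $t\in[0,1]$, we get
\begin{align*}
\Pr[X\ge b/2\hbox{ and $v$ is vacant}]
&\le2^{-b/(2\kappa)}\cdot\E\left[\one[v\hbox{ is vacant}]\cdot2^{X/\kappa}\right]\\
&\le2^{-b/(2\kappa)}\cdot e^{b/(8\kappa)}\cdot\Pr[v\hbox{ is vacant}]\\
&\le2^{-b/(4\kappa)}\cdot\Pr[v\hbox{ is vacant}].
\end{align*}
Since $b/(4\kappa)\ge\log2b$, this completes the proof.
\end{proof}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lm: packets}]
Let $\sigma=\lfloor b/(2n)\rfloor$, so $\sigma\ge b/(4n)$. At each point we
group the items, in order of arrival, into {\em packets} of $\sigma$ items.
When a packet is complete, we pass it as a single item to the algorithm with
buffer size $n$, and we serve its items when that algorithm serves the
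packet. Before any arrival, at most $(n-1)\sigma+n(\sigma-1)<b$ items are
pending. The incomplete packets are served at the end, at cost $\const$.

It remains to show that the sequence of packets has a solution with buffer
size $5n$ and cost at most $\opt_b$. We may assume that the optimal solution
serves the items at each point in order of arrival. We follow its moves, and
regard a packet as served when its last item is. Among the pending packets
at one point, all but the oldest consist entirely of pending items. So
before any arrival, at most $n+(b-1)/\sigma<5n$ packets are pending.
\end{proof}

\end{document}
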